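\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\HH{{\mathcal{H}}}
\def\fm{{\mathfrak{m}}}
\def\fp{{\mathfrak{p}}}
\def\fq{{\mathfrak{q}}}
\def\fr{{\mathfrak{r}}}
\def\dhA{{\mathbf{d}_{H_0}\A}}
\def\ZR{(\A^{H_0}, m^{H_0})}
\def\ZRX{(\A_X^{H_0}, m_X^{H_0})}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
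\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Free multirestrictions and higher Betti numbers of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe and Yoshinaga proved that the exponents of a free multirestriction
bound the second Betti number of an arrangement from below, with
equality exactly for free arrangements. We prove the same for every
higher Betti number, for the number of chambers and, in the irreducible
case, for the number of bounded chambers. Tameness is not assumed.
These results come from a lower bound for the beta invariant which
holds for all arrangements. We also show that the coefficientwise
inequality between the two characteristic polynomials can fail when
the multirestriction is not free.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\K$ be an arbitrary field, $V=\K^\ell$, and let
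$S=\K[z_1,\dots,z_\ell]$ be the ring of polynomials on $V$.
Unless it is called affine, an arrangement $\A$ in $V$ is a finite set
of linear hyperplanes which is essential, that is, whose intersection
is $0$. A hyperplane $H_0\in\A$ determines an affine arrangement
$\dhA$, the deconing, and a multiarrangement $\ZR$, the
multirestriction. We write $b_k$ and $\sigma_k$ for the coefficients of
their characteristic polynomials, with the alternating signs removed.

If $\A$ is free, then so is $\ZR$, and $b_k=\sigma_k$ for all $k$
(Ziegler \cite{Zi}). Following work of Yoshinaga \cite{Y} and Schulze
\cite{Sc}, Abe and Yoshinaga \cite{AY} showed that $b_2\geq\sigma_2$
always holds, and that for a free multirestriction the equality
characterizes the freeness of $\A$. Abe \cite{A1} asked what happens
for $k\geq3$. When both $\A$ and $\ZR$ are tame, he proved
$b_k\geq\sigma_k$ and deduced a freeness criterion in terms of the
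number of chambers. The more recent version in \cite{A2} still requires
$\A$ to be tame.

The aim of this paper is to answer Abe's question without tameness.
For arbitrary arrangements the inequality is false: we give nine planes
in $\R^4$ with $b_3=20$ and $\sigma_3=21$. If the multirestriction is
free, or only locally free in codimension $k$, we prove
$$
b_k-\sigma_k\geq\binom{\ell-3}{k-2}(b_2-\sigma_2)
\qquad(2\leq k\leq\ell-1),
$$
and the constant is optimal. Thus any one of $b_2,\dots,b_{\ell-1}$ can
replace $b_2$ in the criterion of \cite{AY}. For irreducible
arrangements, so can the beta invariant, which counts bounded chambers.
Both facts follow from a lower bound for the beta invariant which
depends only on the multirestriction and needs no hypothesis at all.

We work with the complex of logarithmic forms and the variety of
critical points studied by Orlik and Terao \cite{OT2} and by Cohen,
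Denham, Falk and Varchenko \cite{CDFV}. In \cite{A1, Sc}, tameness is
used to make such complexes acyclic. We follow instead one local
cohomology class, which exists whether or not the complex is acyclic.
For local cohomology of logarithmic forms see \cite{DSSWW}. An edge map
like the one defining our class was recently used by Cai, Chen, Zeng and
Zhang \cite{CCZZ} to find the top degree of the Solomon--Terao algebra
of a simple arrangement. They also use critical points to bound the
total Betti number from above by the dimension of that algebra.

The plan is as follows. In \S\ref{sec:chi} we fix notation for
characteristic polynomials. In \S\ref{sec:compare} we recall the
earlier results and reduce the comparison of coefficients to beta
invariants. In \S\ref{sec:residue} we construct the residue class and
describe how it restricts and localizes. The main results are stated
and proved in \S\ref{sec:main}. In \S\ref{sec:related} we give bounds
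for Betti numbers when the multirestriction is arbitrary.

\section{Characteristic polynomials}
\label{sec:chi}

Our general reference is \cite{OT}. Freeness and characteristic
polynomials are unchanged by field extension, so in the proofs we take
$\K$ algebraically closed.

\subsection{For simple arrangements}

Let $L(\A)$ be the intersection lattice and $L_k(\A)$ its set of flats
of codimension $k$. For $X\in L(\A)$, the restriction to $X$ is denoted
by $\A^X$. The localization $\A_X=\{H\in\A\mid H\supset X\}$ is
{\em always regarded as an arrangement in $V/X$}. Both are essential.
For a possibly affine arrangement $\B$ in a space of dimension $n$, we
write its characteristic polynomial as
$\chi(\B,t)=\sum_k(-1)^kb_k(\B)t^{n-k}$. For $\ell\geq1$ put
$$
\chi_0(\A,t)=\frac{\chi(\A,t)}{t-1}=\chi(\dhA,t),\qquad
\beta(\A)=(-1)^{\ell-1}\chi_0(\A,1).
$$
We call $\A$ irreducible if it is not a product of arrangements in two
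nonzero spaces, that is, if its matroid is connected.

\begin{prop}[\cite{Cr}]
\label{prop:crapo}
We have $\beta(\A)\geq0$, and $\beta(\A)>0$ if and only if $\A$ is
irreducible.
\end{prop}

We also need the following standard estimate.

\begin{lemma}
\label{lem:boolean}
We have $b_j(\A)\geq\binom{\ell}{j}$ for all $j$, and
$(-1)^\ell\chi(\A,t)\geq(1-t)^\ell$ for all real $t\leq1$.
\end{lemma}

\begin{proof}
It suffices to show that $(-1)^\ell\chi(\A,1-u)-u^\ell$ has nonnegative
coefficients. It is zero if $|\A|=\ell$. Otherwise some deletion
$\A\setminus\{H\}$ is essential, and we use
$\chi(\A,t)=\chi(\A\setminus\{H\},t)-\chi(\A^H,t)$ and induction.
\end{proof}

\subsection{For multiarrangements}

Let $m:\A\rightarrow\Z_{>0}$. Choose a defining linear form $\alpha_H$
for each $H\in\A$, and put $Q=\prod_H\alpha_H^{m(H)}$. Let
\begin{align*}
D(\A,m)&=\{\theta\in\Der_\K(S)\mid
\theta(\alpha_H)\in\alpha_H^{m(H)}S\ \ (H\in\A)\},\\
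\Omega^p(\A,m)&=\{\eta\in Q^{-1}\Omega_V^p\mid
Q\,d\alpha_H\wedge\eta\in\alpha_H^{m(H)}\Omega_V^{p+1}\ \ (H\in\A)\},
\end{align*}
graded by $\deg z_i=1$ and $\deg dz_i=\deg\partial_{z_i}=0$. We omit $m$
when $m=1$. If $D(\A,m)$ is a free module, then $(\A,m)$ is called free,
and the degrees of a homogeneous basis are its exponents. If
$\pdim\Omega^p(\A,m)\leq p$ for all $p$, it is called tame. Both
properties pass to the localizations $(\A_X,m_X)$.

We use the following basic facts \cite{Zi, ATW, A1}. The modules above
are reflexive, and $\Omega^1(\A,m)$ is dual to $D(\A,m)$. We have
$\Omega^0(\A,m)=S$ and $\Omega^\ell(\A,m)=S\nu$, where
$\nu=dz_1\wedge\dots\wedge dz_\ell/Q$. The contraction
$\theta\mapsto\iota_\theta\nu$ identifies $D(\A,m)$ with
$\Omega^{\ell-1}(\A,m)$. The operators $(d\alpha_H/\alpha_H)\wedge$ and
$\iota_\theta$, for $\theta\in D(\A,m)$, preserve $\Omega^\bullet(\A,m)$.
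In the free case $\Omega^p(\A,m)=\bigwedge^p\Omega^1(\A,m)$.

Let $P(-,x)$ denote the Hilbert series, and put
$$
\Phi((\A,m);x,t)=\sum_{p=0}^\ell P(\Omega^p(\A,m),x)\,(t(1-x)-1)^p.
$$

\begin{prop}[\cite{ST, ATW}; see also {\cite[\S2]{AY}}]
\label{prop:st}
The series $\Phi$ belongs to $\Z[x^{\pm1},t]$. The polynomial
$\chi((\A,m),t):=\Phi((\A,m);1,t)$ equals $\chi(\A,t)$ if $m=1$, and it
equals $\prod_i(t-d_i)$ if $(\A,m)$ is free with exponents
$(d_1,\dots,d_\ell)$. In general,
\begin{equation}
\label{eq:lgmulti}
\chi((\A,m),t)=\sum_{Y\in L(\A)}\chi((\A_Y,m_Y),0)\,t^{\dim Y}.
\end{equation}
\end{prop}

We define the integers $\sigma_k(\A,m)$ and $e(\A,m)$ by
$$
\chi((\A,m),t)=\sum_k(-1)^k\sigma_k(\A,m)t^{\ell-k},\qquad
e(\A,m)=(-1)^\ell\chi((\A,m),1).
$$

\section{Comparison with the multirestriction}
\label{sec:compare}

Fix $H_0\in\A$. The multirestriction $\ZR$ gives to $Y\in\A^{H_0}$ the
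multiplicity $|\A_Y|-1$. As in the introduction, we abbreviate
$b_k=b_k(\dhA)$ and $\sigma_k=\sigma_k\ZR$. Note that
$b_1=\sigma_1=|\A|-1$.

\begin{prop}[\cite{Zi}]
\label{prop:ziegler}
If $\A$ is free, then $\ZR$ is free and $\chi_0(\A,t)=\chi(\ZR,t)$.
\end{prop}

\begin{prop}[{\cite[Theorem 5.1]{AY}}; \cite{Y} for $\ell=3$]
\label{prop:ay}
Let $\ell\geq3$. Then $b_2\geq\sigma_2$, with equality if and only if
$\A_X$ is free for every $X\in L_3(\A)$ contained in $H_0$. If $\ZR$ is
free, then $b_2=\sigma_2$ if and only if $\A$ is free.
\end{prop}

\begin{prop}[{\cite[Theorem 1.1]{A1}}]
\label{prop:abe}
If $\A$ and $\ZR$ are tame, then $b_k\geq\sigma_k\geq0$ for all $k$.
\end{prop}

The last result is used only in Remark \ref{rem:nontame}.

For $X\in L(\A^{H_0})$, let $r(X)$ be the codimension of $X$ in $H_0$.
The multirestriction of $\A_X$ is the localization $\ZRX$. A M\"obius
inversion expresses both characteristic polynomials by their local
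values at $t=1$.

\begin{prop}
\label{prop:conv}
With sums over $X\in L(\A^{H_0})$, we have
\begin{align*}
\chi_0(\A,t)&=\sum_X(-1)^{r(X)}\beta(\A_X)\,\chi(\A^X,t),\\
\chi(\ZR,t)&=\sum_X(-1)^{r(X)}e\ZRX\,\chi(\A^X,t).
\end{align*}
\end{prop}

\begin{proof}
Grouping the flats of $\dhA$ by their directions, as in \cite[\S4]{AY},
gives
$$
\chi_0(\A,t)=\sum_{Y\in L(\A^{H_0})}\chi_0(\A_Y,0)\,t^{\dim Y}.
$$
Applied to $\A_X$ at $t=1$, this reads
$(-1)^{r(X)}\beta(\A_X)=\sum_{X\subset Y\subset H_0}\chi_0(\A_Y,0)$.
Multiply by $\chi(\A^X,t)$, sum over $X$, and use
$\sum_{X\subset Y}\chi(\A^X,t)=t^{\dim Y}$. This proves the first
formula. The second follows in the same way from (\ref{eq:lgmulti}).
\end{proof}

\section{Residue classes}
\label{sec:residue}

\subsection{For complexes}

Let $T$ be a localization of a polynomial ring over $\K$, and let
$Z\subset\Spec T$ be closed. Local cohomology of the structure sheaf
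with supports in $Z$ vanishes in degrees less than $\codim Z$, on every
open subset. The usual long exact sequences then give two facts.
\begin{itemize}
\item[(V1)] If $Z\subset Z'$ and $\codim Z'\geq n$, then
$H^n_Z(T)\rightarrow H^n_{Z'}(T)$ is injective.
\item[(V2)] If $\codim(Z\cap\{f=0\})>n$, then $f$ is a nonzerodivisor on
$H^n_Z(T)$.
\end{itemize}

Let $C=(C^0\rightarrow\dots\rightarrow C^n)$ be a complex of finitely
generated $T$-modules with $C^0=T$ and $C^n=T\nu$, whose cohomology is
supported in $Z$. Write $H^\bullet_Z(C)$ for the cohomology of the tensor
product of $C$ with the \v Cech complex computing $H^\bullet_Z$. The
support condition gives $H^n_Z(C)=H^n(C)$. The projection
$C\rightarrow C^0$ is a morphism of complexes, so it induces
\begin{equation}
\label{eq:edge}
H^n(C)=H^n_Z(C)\longrightarrow H^n_Z(T).
\end{equation}
We call the image $\kappa(C)$ of $[\nu]$ the {\em residue class} of $C$.
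It has the following properties.
\begin{itemize}
\item[(R1)] Let $(T',C',\nu',Z')$ be another such datum. Let
$T\rightarrow T'$ be a ring homomorphism such that $Z'$ contains the
preimage of $Z$. If there is a $T$-linear morphism $C\rightarrow C'$
with $1\mapsto1$ and $\nu\mapsto\nu'$, then
$H^n_Z(T)\rightarrow H^n_{Z'}(T')$ sends $\kappa(C)$ to $\kappa(C')$.
\item[(R2)] Let $C$ be the Koszul complex of a regular sequence
$f_1,\dots,f_n$ with zero set $Z$. Then
$T\kappa(C)\simeq T/(f_1,\dots,f_n)$, and $T\kappa(C)$ consists of all
elements of $H^n_Z(T)$ killed by $f_1,\dots,f_n$.
\item[(R3)] Let $c$ be a new variable and
$K(c)=(\K[c]\stackrel{c}{\rightarrow}\K[c])$. Then
$$
H^{n+1}_{Z\times\{0\}}(T[c])=H^n_Z(T)\otimes_\K(\K[c^{\pm1}]/\K[c])
$$
and $\kappa(C\otimes_\K K(c))=\pm\kappa(C)\otimes c^{-1}$.
\end{itemize}
Here (R1) is the naturality of (\ref{eq:edge}), and (R3) is the K\"unneth
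formula. In (R2) we have $H^q_Z(T)=0$ for $q\neq n$, so (\ref{eq:edge})
identifies $H^n(C)$ with the kernel of
$H^n_Z(C^0)\rightarrow H^n_Z(C^1)$. Only the submodule $T\kappa(C)$
matters below, so we ignore unit factors in $\nu$ and $\kappa(C)$.

\subsection{For multiarrangements}
\label{subsec:resmulti}

Let $\Lambda=\K^\A$, with coordinates $\lambda_H$, and let
$T=S[\lambda_H\mid H\in\A]$. For $\B\subset\A$ put
$\lambda(\B)=\sum_{H\in\B}\lambda_H$. Consider the form and the complex
$$
\omega=\sum_{H\in\A}\lambda_H\frac{d\alpha_H}{\alpha_H},\qquad
C(\A,m)=(\Omega^\bullet(\A,m)\otimes_ST,\ \omega\wedge).
$$
Let $I\subset T$ be the ideal generated by $\iota_\theta\omega$ for
$\theta\in D(\A,m)$. It kills the cohomology of $C(\A,m)$, since
\begin{equation}
\label{eq:homotopy}
\iota_\theta(\omega\wedge\eta)+\omega\wedge\iota_\theta\eta
=(\iota_\theta\omega)\,\eta.
\end{equation}

For $X\in L(\A)$ let $X^\circ=X\setminus\bigcup_{H\notin\A_X}H$, and let
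$$
Z_X=\Bigl\{(a,\lambda)\in X^\circ\times\Lambda\ \Bigm|\
\sum_{H\notin\A_X}\lambda_H\frac{\alpha_H(v)}{\alpha_H(a)}=0
\ \text{ for all }v\in X\Bigr\}.
$$
The forms $\alpha_H|_X$ span $X^*$. Hence $Z_X$ is a vector bundle over
$X^\circ$, of codimension $\ell$ in $V\times\Lambda$. For $v\in X$, the
derivation $\bigl(\prod_{H\notin\A_X}\alpha_H^{m(H)}\bigr)\partial_v$
lies in $D(\A,m)$. Therefore the zero set of $I$ is contained in
$\bigcup_XZ_X$. Let $Z(\A)$ be the closure of this union. We obtain a
residue class
$$
\kappa(\A,m)\in H^\ell_{Z(\A)}(T).
$$
Taking $v=a$ in the definition of $Z_X$ shows that
\begin{equation}
\label{eq:sumzero}
\lambda(\A\setminus\A_X)=0\quad\text{on }Z_X.
\end{equation}
So over the fraction field $F$ of $\K[\lambda]$, the set $Z(\A)$ reduces
to the origin of $V\otimes F$, and the following number is finite.

\begin{define}
Let $\fm=(z_1,\dots,z_\ell)$. We put
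$$
\gamma(\A,m)=\len\,(T\kappa(\A,m))_{\fm}
=\dim_F\bigl(T\kappa(\A,m)\otimes_{\K[\lambda]}F\bigr).
$$
For $\ell=0$ this number is $1$.
\end{define}

\begin{lemma}
\label{lem:free}
If $(\A,m)$ is free with exponents $(d_1,\dots,d_\ell)$, then
$\gamma(\A,m)=\prod_i(d_i-1)=e(\A,m)$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_\ell$ be a homogeneous basis. Then $C(\A,m)$
is the Koszul complex of the elements $f_i=\iota_{\theta_i}\omega$, of
degrees $d_i-1$ in $z_1,\dots,z_\ell$. Over $F$ their zero set is
contained in the origin. If some $f_i$ is a unit of $S\otimes F$, then
$d_i=1$ and the complex becomes exact, so both sides vanish. Otherwise
the $f_i$ form a regular sequence in $S\otimes F$, and (R2) applies.
\end{proof}

\subsection{For simple arrangements}

Now let $m=1$ and $\ell\geq1$, and let $W$ be the zero set of $I$. With
$\theta_E$ the Euler derivation, we have
$s:=\lambda(\A)=\iota_{\theta_E}\omega\in I$. By (\ref{eq:sumzero}),
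$\lambda(\A_X)$ vanishes on $W\cap Z_X$. For $X\neq V$ this is a
nontrivial condition on $Z_X$. Thus $W$ is the union of $Z_V$ and a set
of codimension greater than $\ell$.

Let $\fp$ be the prime ideal of the closure of $Z_V$, the variety of
critical points, and put $R=T/\fp$. We take the residue class
$\kappa$ of $C(\A)$ in
$$
\HH=H^\ell_W(T).
$$
By (V2), every $f\notin\fp$ is a nonzerodivisor on $\HH$. In particular
$\HH\subset\HH_Q$. After inverting $Q$, the complex $C(\A)$ is the Koszul
complex of the $\ell$ coefficients of $\omega$. These are part of a
system of variables of $T_Q$ over $S_Q$, and they generate $\fp T_Q$.
So (R2) shows that the annihilator of $\kappa$ is $\fp$. Put
$$
M=\{y\in\HH\mid\fp y=0\},\qquad N=N(\A)=M/R\kappa.
$$
Since $H^q_W(T)=0$ for $q<\ell$, the module $M$ is $\Ext_T^\ell(R,T)$,
the canonical module of $R$. It is a finitely generated torsion-free
$R$-module, of rank one by (R2). We shall localize at the prime
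$$
\fq=\fq(\A)=(z_1,\dots,z_\ell,s).
$$

Over $\mathbb{C}$, the next lemma is the theorem of Orlik and Terao
\cite{OT2} on the number of critical points. We include a proof which
works in every characteristic.

\begin{lemma}
\label{lem:count}
Let $H_0\in\A$ and $z=\alpha_{H_0}$. Then
$\len\,(R/zR)_\fq=\beta(\A)$. In particular, $\fp\subset\fq$ if $\A$ is
irreducible.
\end{lemma}

\begin{proof}
Let $F_0$ be the fraction field of $\K[\lambda]/(s)$ and
$R'=R\otimes_{\K[\lambda]}F_0$. As $\dim R=|\A|$, the graded ring $R'$
is either zero or a one-dimensional domain in which $z\neq0$. So the
length in question is the multiplicity
$\mu=\lim_{x\rightarrow1}(1-x)P(R',x)$.

Let $\Omega_0^p$ be the kernel of $\iota_{\theta_E}$ on $\Omega^p(\A)$.
Since $s=0$ in $F_0$, we have a complex
$C_0=(\Omega_0^\bullet\otimes F_0,\omega\wedge)$, whose cohomology is
killed by $I$. For $X\neq V,0$ we have $\lambda(\A_X)\neq0$ in $F_0$.
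Hence the support of this cohomology meets $\{Q=0\}$ at most in the
origin. After inverting $Q$, the complex $C_0$ is the Koszul complex of
$\ell-1$ elements which define $R'_Q$, so it resolves $R'_Q$. The
differential has degree $-1$, and therefore
\begin{equation}
\label{eq:mult}
\lim_{x\rightarrow1}(1-x)\sum_pP(\Omega_0^p,x)(-x)^p=(-1)^{\ell-1}\mu.
\end{equation}
On the other hand,
$\Omega^p(\A)=\Omega_0^p\oplus\frac{dz}{z}\wedge\Omega_0^{p-1}$ gives
$$
\frac{\Phi(\A;x,t)}{t-1}
=\frac{1-x}{x}\sum_pP(\Omega_0^p,x)\,(t(1-x)-1)^p.
$$
By Proposition \ref{prop:st}, this lies in $\Z[x^{\pm1},t]$ and takes the
value $\chi_0(\A,1)$ at $x=t=1$. Setting $t=1$ first and comparing with
(\ref{eq:mult}), we get $\mu=\beta(\A)$. The last assertion follows from
Proposition \ref{prop:crapo}.
\end{proof}

\subsection{Restriction}
\label{subsec:restr}

Let $\ell\geq2$, $H_0\in\A$ and $z=z_\ell=\alpha_{H_0}$. For
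$Y\in\A^{H_0}$ put $\bar\lambda_Y=\lambda(\A_Y\setminus\{H_0\})$. These
linear forms and $s$ are independent. So each of the inclusions
$$
T''=(S/zS)[\bar\lambda_Y\mid Y\in\A^{H_0}]\ \subset\
T_0=T''[s]\ \subset\ \bar T=T/zT
$$
is a polynomial extension. We apply \S\ref{subsec:resmulti} to $\ZR$ with
the variables $\bar\lambda_Y$, and obtain a form $\omega''$, a complex
$C''$ and a class $\kappa''$ over $T''$. Put
$$
\HH_0=H^{\ell-1}_{Z(\A^{H_0})}(T'')\otimes_\K(\K[s^{\pm1}]/\K[s]),
\qquad\kappa_0=\kappa''\otimes s^{-1}\in\HH_0.
$$

\begin{prop}
\label{prop:restr}
There is an injective $\bar T$-linear map
$M/zM\rightarrow\HH_0\otimes_{T_0}\bar T$ which sends $\kappa$ to
$\kappa_0\otimes1$. Consequently,
\begin{equation}
\label{eq:defect}
\beta(\A)-\gamma\ZR=\len\,(N/zN)_\fq.
\end{equation}
\end{prop}

\begin{proof}
Let $Z'\subset H_0\times\Lambda$ be the set of $(a,\lambda)$ with
$(a,\bar\lambda)\in Z(\A^{H_0})$ and $s=0$. It has codimension $\ell$,
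and $H^\ell_{Z'}(\bar T)=\HH_0\otimes_{T_0}\bar T$. For $X\subset H_0$,
the quotient $\alpha_H(v)/\alpha_H(a)$ in the definition of $Z_X$ depends
only on $H\cap H_0$. Hence $W\cap\{z=0\}\subset Z'$. Consider the maps
$$
M/zM\longrightarrow\HH/z\HH\longrightarrow H^\ell_W(\bar T)
\longrightarrow H^\ell_{Z'}(\bar T).
$$
The first is injective, because $z$ is a nonzerodivisor on $\HH$ and so
$zy\in M$ implies $y\in M$. The second is injective by the long exact
sequence of $0\rightarrow T\rightarrow T\rightarrow\bar T\rightarrow0$,
and the third by (V1).

To find the image of $\kappa$, write $\eta\in\Omega^p(\A)$ as
$\eta_1+\frac{dz}{z}\wedge\eta_2$ with $\eta_1,\eta_2$ not involving
$dz$. Then $\res\eta=\eta_1|_{H_0}$ belongs to $\Omega^p\ZR$
(see \cite{Y, Sc}), and $\res(\omega\wedge\eta)=\omega''\wedge\res\eta$.
The complex $(K(s)\otimes C'')\otimes_{T_0}\bar T$ consists of pairs
$(\xi,\zeta)$ of a $p$-form and a $(p-1)$-form, with differential
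$$
(\xi,\zeta)\longmapsto(\omega''\wedge\xi,\ s\xi-\omega''\wedge\zeta).
$$
By (\ref{eq:homotopy}) for $\theta_E$, the map
$\eta\mapsto(\res\eta,\ \res\iota_{\theta_E}\eta)$ is a morphism from
$C(\A)$ to this complex. It sends $1$ to $1$, and it sends $\nu$ to the
top generator
$$
\bigl(0,\ \pm dz_1\wedge\dots\wedge dz_{\ell-1}/(Q/z)|_{H_0}\bigr).
$$
The first assertion now follows from (R1) and (R3).

The ring $R_\fq$ is zero or a one-dimensional local domain, and $M$ is
torsion-free of rank one. Hence $(M/zM)_\fq$ has the same length as
$(R/zR)_\fq$, which is $\beta(\A)$. By the first assertion, the submodule
of $M/zM$ generated by $\kappa$ is isomorphic to
$T''\kappa''\otimes_{T''}\bar T/(s)$. Since $\bar T/(s)$ is a polynomial
ring over $T''$, its length at $\fq$ is $\gamma\ZR$. The quotient by this
submodule is $N/zN$, which proves (\ref{eq:defect}).
\end{proof}

\subsection{Localization}

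\begin{define}
We call $\A$ {\em extremal} if it is irreducible and
$N(\A)_{\fq(\A)}=0$.
\end{define}

This condition does not involve $H_0$. By (\ref{eq:defect}) and
Nakayama's lemma, an irreducible $\A$ with $\ell\geq2$ is extremal if and
only if $\beta(\A)=\gamma\ZR$ for one, and then for every, $H_0\in\A$.
We use this freedom in the choice of $H_0$ to pass to localizations.
Three distinct hyperplanes of $\A$ form a {\em triangle} if their
intersection has codimension two.

\begin{lemma}
\label{lem:triangle}
Let $\A$ be extremal, and let $\A=\A_1\sqcup\A_2$ with both parts
nonempty. Then some triangle meets both $\A_1$ and $\A_2$.
\end{lemma}

\begin{proof}
Suppose not, and put $Q_i=\prod_{H\in\A_i}\alpha_H$. The ideal
$(Q_1,Q_2)$ is a complete intersection, and it is generically reduced by
our assumption. So it is the ideal of the union of the flats
$H_1\cap H_2$ with $H_i\in\A_i$. Let $\eta\in\Omega^1(\A)$. At a point of
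$H_1\cap H_2$, the polynomial form $Q\eta$ is proportional to both
$d\alpha_{H_1}$ and $d\alpha_{H_2}$, hence zero. Thus, for a fixed
$v\in V$,
$$
\iota_{\partial_v}\eta\in Q_1^{-1}S+Q_2^{-1}S.
$$
The first summand is unique modulo $Q_1^{-1}S\cap Q_2^{-1}S=S$. Taking it
defines a $T$-linear map $\pi:C^1(\A)\rightarrow Q_1^{-1}T/T$, and
$\pi(\omega)$ is the class of
$$
u=\sum_{H\in\A_1}\lambda_H\frac{\alpha_H(v)}{\alpha_H}.
$$
So multiplication by $u$ in degree zero and $\pi$ in degree one form a
morphism from $C(\A)$ to the complex
$B=(Q_1^{-1}T\rightarrow Q_1^{-1}T/T)$, which is quasi-isomorphic to $T$.
Let $\kappa_v$ be the image of $[\nu]$ under
$$
H^\ell(C(\A))=H^\ell_W(C(\A))\longrightarrow H^\ell_W(B)=\HH.
$$
After inverting $Q$, our morphism is $u$ times the projection to $C^0$.
Hence $\kappa_v=u\kappa$ in $\HH_Q$, and in particular $\kappa_v\in M$.

Since $N_\fq=0$, there is $f\in T\setminus\fq$ such that the element $fu$
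of $R_Q$ lies in $R$. Grade $R$ by the degree in $z_1,\dots,z_\ell$, and
let $f_0$ be the part of $f$ of degree zero. Then $f_0\notin\fq$, so
$f_0\neq0$ in $R$ by Lemma \ref{lem:count}. The part of $fu$ of degree
$-1$ is $f_0u$, and it must vanish. Therefore $u=0$ on $Z_V$, for every
$v\in V$. Evaluating at $(a,\lambda)\in Z_V$ with $v=a$ gives
$\lambda(\A_1)\in\fp\subset\fq$. This is impossible, because
$\lambda(\A_1)$ is not a multiple of $s$.
\end{proof}

\begin{lemma}
\label{lem:line}
Let $\A$ be extremal, and let $X\in L(\A)$ be a line with $\A_X$
irreducible. Suppose that there is a triangle $\{H_0,H_1,H_2\}$ with
$H_1\in\A_X$ and $H_0,H_2\notin\A_X$. Then $\A_X$ is extremal.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{subsec:restr} for this $H_0$. We first show
that $N$ vanishes at the larger prime $\fr=\fq+(\lambda(\A_X))$. By
Proposition \ref{prop:restr}, $N/zN$ embeds in
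$(\HH_0/T_0\kappa_0)\otimes_{T_0}\bar T$. Since $\bar T$ is a polynomial
ring over $T_0$, every associated prime of $N/zN$ is extended from $T_0$.
The forms $\bar\lambda_Y$ and $s$ involve $\lambda_{H_1}$ and
$\lambda_{H_2}$ only through their sum, while $\lambda(\A_X)$ involves
just $\lambda_{H_1}$. So $\lambda(\A_X)$ can be taken as one of the
variables of $\bar T$ over $T_0$, and $\fr$ and $\fq$ have the same
contraction to $T_0$. An associated prime of $N/zN$ contained in $\fr$
would therefore be contained in $\fq$, contrary to $N_\fq=0$. Thus
$(N/zN)_\fr=0$, and $N_\fr=0$ by Nakayama's lemma.

Next we compare $N$ with $N(\A_X)$. Choose the coordinates
$z_1,\dots,z_{\ell-1}$ to be defining forms of hyperplanes
$G_1,\dots,G_{\ell-1}\in\A_X$. Put $g=\prod_{H\notin\A_X}\alpha_H$ and
write
$$
\sum_{H\notin\A_X}\lambda_H\frac{d\alpha_H}{\alpha_H}
=\sum_{i=1}^{\ell-1}c_i\,dz_i+c\,dz\qquad(c_i,c\in T_g).
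$$
Put $\lambda'_{G_i}=\lambda_{G_i}+c_iz_i$, and $\lambda'_H=\lambda_H$ for
the other $H\in\A_X$. Then
$$
\omega=\sum_{H\in\A_X}\lambda'_H\frac{d\alpha_H}{\alpha_H}+c\,dz.
$$
The coefficient of $\lambda_{H_0}$ in $c$ is the unit $1/z$. So replacing
$\lambda_H$ by $\lambda'_H$ for $H\in\A_X$, and $\lambda_{H_0}$ by $c$,
is an invertible change of variables over $S_g$. Hence $T_g$ is a
localization of a polynomial ring over $T'[c]$, where
$$
T'=\K[z_1,\dots,z_{\ell-1}][\lambda'_H\mid H\in\A_X].
$$
We use $T'$ as the ring attached to $\A_X$, with ideals $I',\fp',\fq'$.

Inverting $g$ removes the conditions imposed on logarithmic forms and
derivations by the hyperplanes outside $\A_X$. Therefore
$$
C(\A)_g=(C(\A_X)\otimes K(c))\otimes_{T'[c]}T_g,\qquad
IT_g=(I',c)T_g.
$$
Also $\fp T_g=(\fp',c)T_g$, since both are primes not containing $Q$ and
they agree after inverting $Q$. By (R1), (R3) and flat base change,
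$$
N_g\simeq N(\A_X)\otimes_{T'}T_g/(c).
$$
The prime $\fr_1=(z_1,\dots,z_{\ell-1},\lambda(\A_X),s)$ of $T$ is
contained in $\fr$, so $N_{\fr_1}=0$. It does not contain $g$. From
$cz+\sum_ic_iz_i=s-\lambda(\A_X)$ we get $\fr_1T_g=(\fq',c)T_g$. Thus
$T'_{\fq'}\rightarrow(T_g/(c))_{\fr_1}$ is a flat local homomorphism,
hence faithfully flat, and $N(\A_X)_{\fq'}=0$.
\end{proof}

\begin{prop}
\label{prop:descent}
If $\A$ is extremal, then so is every nonempty irreducible localization
$\A_X$.
\end{prop}

\begin{proof}
We use induction on $\ell$, and may assume $X\neq0$. Let $Y$ be minimal
under inclusion among the nonzero flats contained in $X$ with $\A_Y$
irreducible. By Lemma \ref{lem:triangle}, some triangle meets both $\A_Y$
and its complement. Any two members of a triangle have their
intersection inside the third. So exactly one member $H_1$ lies in
$\A_Y$; call the others $H_0$ and $H_2$. In the matroid of $\A$, the set
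$\A_Y\cup\{H_0,H_1,H_2\}$ is a union of two connected sets which meet.
Hence it is connected, and so is its closure $\A_{Y\cap H_0}$. By
minimality $Y\cap H_0=0$, so $Y$ is a line. Lemma \ref{lem:line} shows
that $\A_Y$ is extremal, and the induction hypothesis applies to $\A_Y$.
\end{proof}

\section{Main results}
\label{sec:main}

We say that $\ZR$ is {\em locally free in codimension $k$} if $\ZRX$ is
free whenever $r(X)\leq k$. This always holds for $k=2$.

\begin{theorem}
\label{thm:main}
Let $\A$ be an essential arrangement in $\K^\ell$ with $\ell\geq3$, and
let $H_0\in\A$.
\begin{itemize}
\item[(1)] Let $2\leq k\leq\ell-1$, and assume that $\ZR$ is locally free
in codimension $k$. Then
$$
b_k-\sigma_k\geq\binom{\ell-3}{k-2}(b_2-\sigma_2)\geq0.
$$
\item[(2)] In the situation of (1), $b_k=\sigma_k$ if and only if $\A_X$
is free for every $X\in L_{k+1}(\A)$ contained in $H_0$.
\item[(3)] Assume that $\ZR$ is free with exponents
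$(d_1,\dots,d_{\ell-1})$. Then for every real $t\leq1$,
\begin{equation}
\label{eq:value}
(-1)^{\ell-1}\chi_0(\A,t)\geq
\prod_{i=1}^{\ell-1}(d_i-t)+(b_2-\sigma_2)(1-t)^{\ell-3}.
\end{equation}
Moreover, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\A$ is free.
\item[(ii)] $b_k=\sigma_k$ for some $k$ with $2\leq k\leq\ell-1$.
\item[(iii)] $\chi_0(\A,t)=\prod_i(t-d_i)$ for some real $t<1$.
\end{itemize}
If $\A$ is irreducible, they are also equivalent to
\begin{itemize}
\item[(iv)] $\beta(\A)=\prod_i(d_i-1)$.
\end{itemize}
\end{itemize}
\end{theorem}

We derive this from a statement with no hypothesis on the
multirestriction.

\begin{theorem}
\label{thm:beta}
Let $\A$ be an essential arrangement in $\K^\ell$ with $\ell\geq2$, and
let $H_0\in\A$. Then
$$
\beta(\A)\geq\gamma\ZR.
$$
If $\A$ is irreducible and equality holds, then equality holds for every
choice of $H_0$, and $\A_X$ is free for every $X\in L_3(\A)$.
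\end{theorem}

\begin{proof}
The inequality follows from (\ref{eq:defect}). If $\A$ is irreducible and
equality holds, then $\A$ is extremal, so equality holds for every $H_0$.
Let $X\in L_3(\A)$. If $\A_X$ is reducible, it is a product of
arrangements of rank at most two, hence free. Otherwise it is extremal by
Proposition \ref{prop:descent}. Take $H\in\A_X$, and let $(d_1,d_2)$ be
the exponents of the multirestriction of $\A_X$ to $H$, which has rank
two and so is free. By Lemma \ref{lem:free},
$$
1-(d_1+d_2)+b_2(\mathbf{d}_H\A_X)=\beta(\A_X)=(d_1-1)(d_2-1).
$$
Thus $b_2(\mathbf{d}_H\A_X)=d_1d_2$, and $\A_X$ is free by Proposition
\ref{prop:ay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $X\in L(\A^{H_0})$ put $\varepsilon(X)=\beta(\A_X)-e\ZRX$. It
vanishes if $\A_X$ is free, by Proposition \ref{prop:ziegler}, and in
particular if $r(X)\leq1$. If $\ZRX$ is free, then $\varepsilon(X)\geq0$
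by Theorem \ref{thm:beta} and Lemma \ref{lem:free}. Proposition
\ref{prop:conv} gives
\begin{equation}
\label{eq:coeff}
b_k-\sigma_k=\sum_{2\leq r(X)\leq k}\varepsilon(X)\,b_{k-r(X)}(\A^X).
\end{equation}
In particular $b_2-\sigma_2=\sum_{r(X)=2}\varepsilon(X)$.

(1) Every term of (\ref{eq:coeff}) is nonnegative. Keep those with
$r(X)=2$, for which $\dim X=\ell-3$, and apply Lemma \ref{lem:boolean}
to $\A^X$.

(2) If $b_k=\sigma_k$, then $b_2=\sigma_2$ by (1). By Proposition
\ref{prop:ay}, $\A_Y$ is free for all $Y\in L_3(\A)$ contained in $H_0$.
Let $r(X)=k$. The multirestriction of $\A_X$ is free, so the same
proposition, applied to $\A_X$, shows that $\A_X$ is free. Conversely, if
these $\A_X$ are free, then so are those with $r(X)<k$, and every term of
(\ref{eq:coeff}) vanishes.

(3) Now $\varepsilon(X)\geq0$ for all $X$, and Proposition
\ref{prop:conv} gives
$$
(-1)^{\ell-1}\chi_0(\A,t)-\prod_i(d_i-t)
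=\sum_X\varepsilon(X)\,(-1)^{\dim X}\chi(\A^X,t).
$$
So (\ref{eq:value}) follows from Lemma \ref{lem:boolean}. Condition (i)
implies the others by Proposition \ref{prop:ziegler}. Each of (ii) and
(iii) forces $b_2=\sigma_2$, by (1) and by (\ref{eq:value})
respectively, and then $\A$ is free by Proposition \ref{prop:ay}.
Finally, let $\A$ be irreducible and assume (iv). By Lemma
\ref{lem:free}, equality holds in Theorem \ref{thm:beta}. Hence $\A_X$
is free for all $X\in L_3(\A)$, and $\A$ is free by Proposition
\ref{prop:ay}.
\end{proof}

Over $\R$, the deconing has $|\chi_0(\A,-1)|$ chambers, of which
$\beta(\A)$ are bounded \cite{Za}. This gives the following corollary.
For tame $\A$, its assertion on all chambers is
\cite[Corollary 1.2]{A1}.

\begin{cor}
Let $\K=\R$ and $\ell\geq3$, and let $\ZR$ be free with exponents
$(d_1,\dots,d_{\ell-1})$.
\begin{itemize}
\item[(1)] $\dhA$ has at least $\prod_i(d_i+1)$ chambers, with equality
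if and only if $\A$ is free.
\item[(2)] $\dhA$ has at least $\prod_i(d_i-1)$ bounded chambers. For
irreducible $\A$, equality holds if and only if $\A$ is free.
\end{itemize}
\end{cor}

The next three examples show the limits of Theorem \ref{thm:main}. The
first shows that the assumption in (1) cannot be removed.

\begin{example}
\label{ex:counter}
Let $\A$ be the arrangement in $\R^4$ defined by
$$
z_1(z_1+z_4)z_2z_3(z_2-z_1)(z_3-z_2)(z_3-z_2-z_4)(z_3-z_1-z_4)z_4,
$$
a realization of the cographic matroid of $K_{3,3}$. Let
$H_0=\{z_4=0\}$.

We count the points in the complement of $\dhA$ modulo a large prime $q$.
For fixed $z_2\neq0$, the elements $z_1$ and $z_3-1$ must be distinct and
must avoid $U_1=\{-1,0,z_2\}$ and $U_2=\{-1,z_2-1,z_2\}$ respectively.
This leaves $(q-|U_1|)(q-|U_2|)-(q-|U_1\cup U_2|)$ points. The three
cardinalities are $(2,2,3)$ for $z_2=-1$, $(3,3,3)$ for $z_2=1$, and
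$(3,3,4)$ otherwise. Summing, we find
$$
\chi_0(\A,t)=t^3-8t^2+22t-20.
$$

The multirestriction is defined by
$z_1^2z_2z_3(z_2-z_1)(z_3-z_1)(z_3-z_2)^2$. Put
$\bar S=\R[z_1,z_2,z_3]$. The logarithmic derivations of the underlying
braid arrangement are $\sum_if(z_i)\partial_{z_i}$, where
$f\in u\bar S[u]$ has degree at most three in $u$. Write
$df/du=p_0+p_1u+p_2u(u-z_2)$ with $p_i\in\bar S$. The two double planes
impose the conditions $p_0\in(z_1)$ and $p_0+p_1z_2\in(z_3-z_2)$. Hence
\begin{align*}
D\ZR&\simeq\bar S(-3)\oplus\ker(\bar S(-2)^3\rightarrow\bar S(-1)),\\
\Omega^1\ZR&\simeq\bar S(3)\oplus\coker(\bar S(1)\rightarrow\bar S(2)^3),
\end{align*}
where both maps are given by $(z_1,z_2,z_3-z_2)$. For $p=0,1,2,3$, the
Hilbert series of $\Omega^p\ZR$ is therefore $(1-x)^{-3}$ times
$$
1,\qquad x^{-3}+3x^{-2}-x^{-1},\qquad4x^{-5}-x^{-4},\qquad x^{-8}.
$$
Substituting these in $\Phi$ gives
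$$
\chi(\ZR,t)=t^3-8t^2+22t-21.
$$
Thus $b_3=20<21=\sigma_3$. The corresponding bound for chambers also
fails: $\dhA$ has $51$ chambers, while $|\chi(\ZR,-1)|=52$.
\end{example}

\begin{example}
Let $\dhA$ be the product of an affine line arrangement in $\K^2$, whose
cone is not free, with the coordinate hyperplanes of $\K^{\ell-3}$. Then
$\ZR$ is free, $b_2>\sigma_2$, and
$$
\chi_0(\A,t)-\chi(\ZR,t)=(b_2-\sigma_2)(t-1)^{\ell-3}.
$$
So the constant in (1) is optimal for all $k$ and $\ell$, and
(\ref{eq:value}) is an equality. For $\ell\geq4$ condition (iv) holds,
which shows that irreducibility is needed there.
\end{example}

\begin{example}
Remove $\{z_3-z_2-z_4=0\}$ from the arrangement of Example
\ref{ex:counter}. Only the condition $p_0\in(z_1)$ remains, so the
multirestriction is free with exponents $(2,2,3)$. The reduced
characteristic polynomial is $(t-2)^2(t-3)+(t-2)$. This arrangement is
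irreducible and not free, and the two polynomials agree at $t=2$. So the
criterion in (3) does not extend to the next integer after $t=1$.
\end{example}

\begin{rem}
\label{rem:nontame}
A free multirestriction does not force tameness. Every arrangement $\B$
is contained in a supersolvable arrangement $\B'$. Translate the members
of $\B'\setminus\B$ away from the origin, and let $\A$ be the cone over
the result. Its multirestriction at infinity is the free arrangement
$\B'$, and $\B$ is a localization of $\A$. Now take $\B$ from Example
\ref{ex:counter}. It is not tame, by Proposition \ref{prop:abe}, since
multiarrangements of rank three are tame. Hence $\A$ is not tame either.
\end{rem}

\section{Related results}
\label{sec:related}

Although $\sigma_k$ is not a lower bound for $b_k$ in general, Theorem
\ref{thm:beta} and Proposition \ref{prop:conv} give a substitute.

\begin{cor}
For every $\A$, every $H_0\in\A$ and every $k$,
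$$
b_k\geq\sum_{r(X)\leq k}\gamma\ZRX\,b_{k-r(X)}(\A^X).
$$
The right-hand side depends only on $\ZR$, and it equals $\sigma_k$ if
$\ZR$ is locally free in codimension $k$.
\end{cor}

For $k=3$ the correction can be made explicit. For $X\in L_3(\A^{H_0})$,
let $S_X$ be the coordinate ring of $H_0/X$, and put
$$
h(X)=\dim_\K\Ext^1_{S_X}(\Omega^1\ZRX,S_X).
$$
Since the module is reflexive and $\dim S_X=3$, this number is finite,
and it vanishes exactly when $\ZRX$ is free.

\begin{theorem}
\label{thm:third}
For every $\A$ with $\ell\geq4$ and every $H_0\in\A$,
$$
b_3-\sigma_3\geq(\ell-3)(b_2-\sigma_2)-\sum_{X\in L_3(\A^{H_0})}h(X).
$$
\end{theorem}

\begin{proof}
Formula (\ref{eq:coeff}) holds for all arrangements. By Lemma
\ref{lem:boolean} and Theorem \ref{thm:beta}, it suffices to show that
$$
\gamma\ZRX\geq e\ZRX-h(X)\qquad\text{for }r(X)=3.
$$
Let $C$ be the complex $C\ZRX$ with scalars extended to the field $F$ of
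\S\ref{subsec:resmulti}. Its cohomology has finite length, so there is a
spectral sequence $E_1^{p,q}=H^q_\fm(C^p)\Rightarrow H^{p+q}(C)$. By
reflexivity $E_1^{p,q}=0$ for $q\leq1$, and $E_1^{0,2}=0$ since $C^0$ is
free. Hence $H^i(C)=0$ for $i<3$. Setting $t=1$ in $\Phi$ then gives
$\dim_FH^3(C)=e\ZRX$. The map (\ref{eq:edge}) from $H^3(C)$ to
$H^3_\fm(C^0)$ has image of dimension $\gamma\ZRX$. Its kernel is
$E_\infty^{1,2}$, a subquotient of $H^2_\fm(C^1)$, and this module has
dimension $h(X)$ by local duality.
\end{proof}

\begin{example}
In Example \ref{ex:counter} we have $h(0)=1$ and $b_2=\sigma_2$, so
Theorem \ref{thm:third} is an equality. Moreover $\beta(\A)=5$ and
$\gamma\ZR\geq6-1=5$. Thus the bound of Theorem \ref{thm:beta} is also
attained by an irreducible arrangement which is not free.
\end{example}

\begin{rem}
It is asked in \cite{AY} whether $\sigma_k(\A,m)\geq0$ for every
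multiarrangement; see also \cite{A2}. Our results do not settle this
question.
\end{rem}

\end{document}
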